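\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
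\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Quot}{\mathrm{Quot}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title[Embedding products of symmetric powers]{The exact range for embedding products of symmetric powers into the derived category of the moduli space of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
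Let $X$ be a smooth projective curve of genus $g \ge 2$, in any characteristic. The exterior powers of the Poincar\'e bundle define a Fourier-Mukai functor from each product of $r-1$ symmetric powers of $X$ to the moduli space of stable rank $r$ bundles with a fixed determinant of coprime degree. We give a numerical condition which is necessary and sufficient for this functor to be fully faithful. For the $n$-th symmetric power and degree $0<d<r$, it reads $n < (r-1)(g-1) + \min\{d, r-d\}$. This extends the embedding theorems of Narasimhan, Lee-Moon, Tevelev-Torres and Xu-Yau to the optimal range. As applications, we obtain a semiorthogonal collection in every rank and families of ACM bundles.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The cohomology of a moduli space of vector bundles on a curve is built from that of the curve. The derived category is expected to behave in the same way, with products of symmetric powers of the curve as building blocks. Each such product comes with a natural functor to the derived category of the moduli space. In this paper we determine exactly when that functor is an embedding.

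Let $X$ be a smooth connected projective curve of genus $g \ge 2$ over an algebraically closed field $\kk$ of any characteristic. Fix coprime integers $0 < d < r$ and a line bundle $L$ of degree $d$. We write $\rM(r, L)$ for the moduli space of stable bundles of rank $r$ and determinant $L$, and $\Theta$ for the ample generator of its Picard group. The Poincar\'e bundle $\cE$ is normalized by $\det \cE_{x} \cong \Theta^{\ell}$, where $0 < \ell < r$ and $\ell d \equiv 1 \bmod r$.

Let $X_{n}$ be the $n$-th symmetric power of $X$. To a dominant weight $\lambda = \sum_{i=1}^{r-1} n_{i}\omega_{i}$ we attach
\[
	X_{\lambda} := X_{n_{1}} \times \cdots \times X_{n_{r-1}}.
\]
A point $D = (D_{1}, \dots, D_{r-1}) \in X_{\lambda}$ is \emph{reduced} if the divisor $\sum D_{i}$ is reduced. In Section \ref{sec:kernel} we construct a vector bundle $\cW_{\lambda}$ on $X_{\lambda} \times \rM(r, L)$ whose restriction to a reduced point is
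\[
	\cW_{D} = \bigotimes_{i=1}^{r-1}\bigotimes_{x \in D_{i}} \wedge^{i}\cE_{x}.
\]
For example, $\cW_{\omega_{i}} = \wedge^{i}\cE$. Let $\Phi_{\lambda} : \rD^{b}(X_{\lambda}) \to \rD^{b}(\rM(r, L))$ be the Fourier-Mukai functor with kernel $\cW_{\lambda}$. For $0 < s < r$, let $\delta_{s}$ be the integer with $0 < \delta_{s} < r$ and $\delta_{s} \equiv -sd \bmod r$.

\begin{theoremletter}\label{thm:main}
The functor $\Phi_{\lambda}$ is fully faithful if and only if
\begin{equation}\label{eqn:main}
	\sum_{i=1}^{r-1}\min\{i, r-i, s, r-s\}\, n_{i} < s(r-s)(g-1) + \delta_{s} \quad \text{for all } 0 < s < r.
\end{equation}
\end{theoremletter}

The right hand side of \eqref{eqn:main} is the smallest codimension of a Harder-Narasimhan stratum whose maximal destabilizing subbundle has rank $s$. We discuss two groups of consequences.

\subsection{Derived category of $\rM(r, L)$}

All earlier results quoted here are in characteristic zero. For $\lambda = \omega_{1}$, the embedding of $\rD^{b}(X)$ was found in rank two by Narasimhan and by Fonarev-Kuznetsov (\cite{Nar17, Nar18, FK18}). Under the assumption $g \ge r+3$, it was proved for $d = 1$ by Belmans-Mukhopadhyay (\cite{BM19}) and for every coprime degree by Lee-Moon (\cite{LM21}). Lee and Moon later removed the genus bound (\cite{LM23a}).

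For $X_{n}$ one uses the kernel $\cF_{n} := (\sigma_{*}\cE^{\boxtimes n})^{S_{n}}$, where $\sigma : X^{n} \to X_{n}$ is the quotient map. In rank two, after the work of Lee-Narasimhan on $n = 2$ (\cite{LN21}), the embedding for $n \le g-1$ was proved by Tevelev-Torres and by Xu-Yau (\cite{TT24, XY21}). In higher rank, Lee and Moon proved it for $n < r/2$ and asked whether this restriction can be lifted (\cite[Question 1.3]{LM23b}). Xu and Yau state the embedding of $\rD^{b}(X)$ for each $\wedge^{i}\cE$. For products of symmetric powers, they point out that the naive kernel fails and leave the problem open (\cite[Section 3]{XY21}).

\begin{corollary}\label{cor:intro}
\begin{enumerate}
\item The functor $\rD^{b}(X_{n}) \to \rD^{b}(\rM(r, L))$ with kernel $\cF_{n}$ is fully faithful if and only if $n < (r-1)(g-1) + \min\{d, r-d\}$.
\item Let $1 \le n_{1}, \dots, n_{m} \le g-1$. If $m \le r-1$, then $\rD^{b}(X_{n_{1}} \times \cdots \times X_{n_{m}})$ is embedded into $\rD^{b}(\rM(r, L))$. If $m \ge r$ and $X$ is a very general complex curve, no embedding exists.
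\end{enumerate}
\end{corollary}

These embeddings are motivated by the following conjecture, which comes from the motivic computations of G\'omez and Lee (\cite{GL20}).

\begin{conjecture}[{\cite[Conjecture 1.2]{LM23a}}]\label{conj:SOD}
The category $\rD^{b}(\rM(r, L))$ admits a semiorthogonal decomposition into derived categories of products of symmetric powers of $X$ and copies of its Jacobian.
\end{conjecture}

Our blocks can be placed in semiorthogonal position. We regard $\omega_{i}$ as the vector $e_{1} + \cdots + e_{i} \in \ZZ^{r}$. For $\beta \in \ZZ^{r}$, put
\[
	|\beta| := \sum_{a=1}^{r} \beta_{a}, \qquad h_{s}(\beta) := \beta_{1} + \cdots + \beta_{s} - \frac{s}{r}|\beta|, \qquad h(\beta) := \sum_{s=1}^{r-1}h_{s}(\beta).
\]

\begin{theoremletter}\label{thm:SOD}
Consider the pairs $(k, \lambda)$ such that $0 \le k < 2r$, $k \equiv \ell|\lambda| \bmod r$, and
\[
	2h_{s}(\lambda) \le s(r-s)(g-1) \quad \text{for all } 0 < s < r,
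\]
with all these inequalities strict if $k \ge r$. Order the pairs by increasing $k$ and, for fixed $k$, so that $h(\lambda)$ is non-increasing. Then the categories
\[
	\cA_{k, \lambda} := \Phi_{\lambda}(\rD^{b}(X_{\lambda})) \otimes \Theta^{(k - \ell|\lambda|)/r} \cong \rD^{b}(X_{\lambda})
\]
form a semiorthogonal sequence of admissible subcategories of $\rD^{b}(\rM(r, L))$.
\end{theoremletter}

The sequence contains one copy of $\rD^{b}((X_{g-1})^{r-1})$, and two copies of $\rD^{b}(X_{\lambda})$ for every other $\lambda$ with all $n_{i} \le g-1$.

\begin{remark}\label{rmk:intro}
\begin{enumerate}
\item We do not prove Conjecture \ref{conj:SOD}. For $r = 2$, the blocks in Theorem \ref{thm:SOD} are those of the decomposition obtained over $\CC$ in \cite{TT24, Tev23}. For $r \ge 3$ further components are expected, and we do not describe them.
\item Theorem \ref{thm:SOD} gives the sequence $\langle \cO, \rD^{b}(X), \Theta, \rD^{b}(X) \otimes \Theta\rangle$ whenever $(r, g) \ne (2, 2)$. Compare \cite{BM19}, \cite[Theorem B]{LM23a} and \cite[Section 3]{XY21}.
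\item For $r = 3$, condition \eqref{eqn:main} is $n_{1} + n_{2} \le 2g-2$. In general it depends on $d$. If $r = 5$, $g = 2$ and $(n_{i}) = (2, 0, 1, 2)$, then $\Phi_{\lambda}$ is fully faithful for $d = 2$ but not for $d = 1$.
\end{enumerate}
\end{remark}

\subsection{ACM bundles on $\rM(r, L)$}

A vector bundle $F$ on $\rM(r, L)$ is \emph{ACM} if $\rH^{j}(F \otimes \Theta^{m}) = 0$ for all $m \in \ZZ$ and $0 < j < \dim \rM(r, L)$. Lee and Moon showed that $\cE_{x}$ is ACM (\cite{LM21, LM23a}), and asked whether $\rM(r, L)$ has wild representation type (\cite[Question 1.5]{LM23b}).

\begin{theoremletter}\label{thm:ACM}
Let $\kk = \CC$. If $h_{s}(\lambda) < s(r-s)(g-1)$ for all $0 < s < r$, then $\cW_{D}$ is ACM for every reduced $D \in X_{\lambda}$. If $(r, g) \ne (2, 2)$, there is an exact fully faithful functor from finite length $\CC[[u, v]]$-modules to ACM bundles on $\rM(r, L)$.
\end{theoremletter}

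\subsection{Sketch of proof}

As in \cite{XY21, LM23b}, we first compute on the stack of all bundles. We then compare it with the stable locus by the weight argument of Teleman and Halpern-Leistner (\cite{Tel00, HL15}).

\subsubsection{Embedding}

The fibers of $\cW_{\lambda}$ are spaces of sections of the determinant bundle on Schubert varieties in the affine Grassmannian. Thus $\cW_{\lambda}$ is the version over $X$ of a global Weyl module, in the geometric form given by Dumanski-Feigin-Finkelberg (\cite{DFF21}). This lets us compute with iterated Hecke correspondences, in the spirit of \cite{Nar17}. A single estimate for torus weights on a Grassmannian (Lemma \ref{lem:Hecke}) then gives the required vanishing on the stack. In characteristic zero, this vanishing reflects the known orthogonality of Weyl modules (\cite{CI15}).

\subsubsection{Optimality}

When \eqref{eqn:main} fails, many unstable strata may contribute, and their contributions could cancel. We pass to a direct summand of $\End(\cW_{D})$ which is minimal among those violating the bound. For it, no cancellation occurs in the lowest degree. The surviving local cohomology group contains a space of generalized theta functions, which we show to be nonzero by exhibiting a closed path for the Pieri rule in the fusion ring.

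\subsection*{Conventions}
\begin{itemize}
\item We abbreviate $\rM(r, L)$ to $\rM$. We denote the left and right hand sides of \eqref{eqn:main} by $w_{s}(\lambda)$ and $c_{s}$.
\item For $\beta, \beta' \in \ZZ^{r}$, we write $\beta \ge \beta'$ if $\beta - \beta'$ is a sum of roots $e_{a} - e_{b}$ with $a < b$. Each $h_{s}$ is monotone for this order. From $h_{s}(\omega_{i}) = \min\{i, s\} - is/r > 0$ one obtains
\begin{equation}\label{eqn:width}
	w_{s}(\lambda) = h_{s}(\lambda) + h_{r-s}(\lambda), \qquad 2h_{s}(\omega_{1} + \cdots + \omega_{r-1}) = s(r-s).
\end{equation}
\item We set $n := \sum n_{i} = \dim X_{\lambda}$ and write $\lambda = \omega_{i_{1}} + \cdots + \omega_{i_{n}}$ with $i_{1} \le \cdots \le i_{n}$. Then $X_{\lambda} = X^{n}/\prod S_{n_{i}}$. For $D \in X_{\lambda}$, we denote a preimage in $X^{n}$ by $(x_{1}, \dots, x_{n})$. For $x \in X$ we put $D_{x} := \sum_{x_{\alpha} = x}\omega_{i_{\alpha}}$.
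\end{itemize}

\section{Hecke modifications and the Fourier-Mukai kernel}\label{sec:kernel}

In this section we fix notation for the moduli stack and construct $\cW_{\lambda}$.

\subsection{The moduli stack}

For a line bundle $L'$ of any degree, let $\cM(r, L')$ be the smooth stack of rank $r$ bundles $E$ with an isomorphism $\det E \cong L'$. Let $\sE$ be its universal bundle. The Picard group is freely generated by $\cL := \det R\Gamma(X, \sE)^{-1}$ (\cite{Fal03}).

Put $\cM := \cM(r, L)$. The stable locus $\cM^{\st}$ is a $\mu_{r}$-gerbe over $\rM$, so pull-back to $\cM^{\st}$ preserves cohomology. The pull-backs of $\Theta$, $\omega_{\rM}$ and $\cE$ are $\cL^{r}$, $\cL^{-2r}$ and $\sE \otimes \cL^{\ell}$. See \cite{DN89, Hof12}; the exponent for $\omega_{\rM}$ follows from Grothendieck-Riemann-Roch.

Let $O_{x} \cong \kk[[t]]$ be the completed local ring at $x \in X$, and let $G_{x} := \GL_{r}(O_{x})$. By a \emph{$G_{x}$-module} we mean a finite dimensional algebraic representation of $\GL_{r}(O_{x}/t^{N})$ for some $N$. Its weights are taken with respect to the diagonal torus $T \subset \GL_{r}(\kk)$. They form an $S_{r}$-invariant subset of $\ZZ^{r}$.

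\begin{definition}\label{def:local}
For a $G_{x}$-module $V$, let $V_{x}$ be the vector bundle on $\cM(r, L')$ associated with the frames of $\sE$ on the formal disc at $x$. A \emph{local bundle} is a finite tensor product of such bundles. Its \emph{weights} are those of the tensor product of the modules.
\end{definition}

\subsection{Schubert varieties}

Let $\Gr_{\lambda}$ be the closure of the $G_{x}$-orbit of the lattice $\bigoplus_{a} t^{\lambda_{a}}O_{x} \subset O_{x}^{r}$, with its reduced structure. The line bundle $\cO(1)$ with fiber $\det (O_{x}^{r}/\Lambda)$ at $\Lambda$ is ample. Let $Y_{\lambda}$ be the variety of chains
\[
	O_{x}^{r} = \Lambda_{0} \supset \Lambda_{1} \supset \cdots \supset \Lambda_{n}, \qquad \Lambda_{\alpha-1}/\Lambda_{\alpha} \cong (O_{x}/t)^{i_{\alpha}}.
\]
It is an iterated Grassmannian bundle, and $\Lambda_{\bullet} \mapsto \Lambda_{n}$ is a birational morphism $m : Y_{\lambda} \to \Gr_{\lambda}$.

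\begin{theorem}[\cite{Kum02, Fal03, PR08}]\label{thm:Schubert}
We have $Rm_{*}\cO_{Y_{\lambda}} = \cO_{\Gr_{\lambda}}$, and $\rH^{j}(\Gr_{\lambda}, \cO(1)) = 0$ for $j > 0$.
\end{theorem}

The references prove the first statement for the Demazure resolution. By \cite{CR11}, it does not depend on the resolution in positive characteristic either. In particular, $R\Gamma(\Gr_{\lambda}, \cO) = \kk$. We define the $G_{x}$-module $W(\lambda) := \rH^{0}(\Gr_{\lambda}, \cO(1))$.

Let $E$ be a rank $r$ bundle on $X$ and let $D \in X_{\lambda}$. The subsheaves of $E$ whose completion at each $x$ lies in $\Gr_{D_{x}}$ form a closed subvariety
\[
	\Gr_{D}(E) \cong \prod_{x}\Gr_{D_{x}}
\]
of the smooth scheme $\Quot_{|\lambda|}(E)$ of quotients of length $|\lambda|$.

\begin{proposition}\label{prop:family}
Let $S$ be a smooth variety and $E$ a rank $r$ bundle on $X \times S$. There is a closed subscheme $Z_{\lambda} \subset X_{\lambda} \times \Quot_{|\lambda|}(E/S)$, flat over $X_{\lambda} \times S$, whose fiber over a closed point $(D, y)$ is $\Gr_{D}(E_{y})$.
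\end{proposition}

\begin{proof}
Put $B := X^{n} \times S$ and $Q := \Quot_{|\lambda|}(E/S)$. Let $Y \to B$ be the iterated Grassmannian bundle of chains
\begin{equation}\label{eqn:chain}
	E = E_{0} \supset E_{1} \supset \cdots \supset E_{n},
\end{equation}
where $Q_{\alpha} := E_{\alpha-1}/E_{\alpha}$ is a rank $i_{\alpha}$ quotient of $E_{\alpha-1}|_{x_{\alpha}}$. Remembering $E_{n}$ gives a morphism $m : Y \to X^{n} \times Q$ of flat $B$-schemes. By base change and Theorem \ref{thm:Schubert}, the derived restriction of $Rm_{*}\cO_{Y}$ to the fiber over a closed point of $B$ is $\cO_{\Gr_{D}(E_{y})}$. Hence $Rm_{*}\cO_{Y}$ is a sheaf, flat over $B$. By Nakayama's lemma it is the structure sheaf of a closed subscheme.

We obtain a morphism from $B$ to the relative Hilbert scheme of $Q/S$. It is $\prod S_{n_{i}}$-invariant on closed points, hence invariant because $B$ is reduced. So it factors through $X_{\lambda} \times S$, and we pull back the universal subscheme.
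\end{proof}

\begin{definition}\label{def:kernel}
Let $\cW_{\lambda}(E)$ be the direct image on $X_{\lambda} \times S$ of the line bundle on $Z_{\lambda}$ with fiber $\det \rH^{0}(E/E')$ at $E' \subset E$. We set $\cW_{\lambda} := \cW_{\lambda}(\cE)$.
\end{definition}

By Theorem \ref{thm:Schubert}, $\cW_{\lambda}(E)$ is locally free and commutes with base change. Its pull-back to $X^{n} \times S$ is the derived direct image of $\bigotimes_{\alpha}\det Q_{\alpha}$ from $Y$. For any $D \in X_{\lambda}$, the restriction $\cW_{D}$ of $\cW_{\lambda}$ pulls back to $\sW_{D} \otimes \cL^{\ell|\lambda|}$ on $\cM^{\st}$, where $\sW_{D}$ is the local bundle
\[
	\sW_{D} := \bigotimes_{x}W(D_{x})_{x}.
\]

\begin{lemma}\label{lem:weights}
All weights of $W(\lambda)$ are $\le \lambda$, and $\lambda$ has multiplicity one. For $D \in X_{\lambda}$ and $D' \in X_{\mu}$, every weight $\chi$ of $\sW_{D} \otimes \sW_{D'}^{*}$ satisfies $h_{s}(\chi) \le h_{s}(\lambda) + h_{r-s}(\mu)$.
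\end{lemma}

\begin{proof}
The bundle $\cW_{\lambda}(\cO_{X}^{r})$ on the connected variety $X_{\lambda}$ is $T$-equivariant, so all its fibers have the same character. Thus $W(\lambda)$ has the character of $\bigotimes_{\alpha}\wedge^{i_{\alpha}}\kk^{r}$. For the last claim, note that $h_{s}(-\chi) = h_{r-s}(\chi_{r}, \dots, \chi_{1})$.
\end{proof}

\begin{lemma}\label{lem:tensor}
The kernel $\cF_{n}$ is isomorphic to $\cW_{n\omega_{1}}(\cE^{*})^{*}$, up to a twist by a line bundle on $X_{n}$.
\end{lemma}

\begin{proof}
Both sheaves are locally free, so we may compare their equivariant pull-backs to $X^{n} \times \rM$ in codimension one. Let $\Delta \subset X^{n}$ be the union of the diagonals. Away from $\Delta$, the bundle $\sigma^{*}\cW_{n\omega_{1}}(\cE^{*})$ is $(\cE^{*})^{\boxtimes n}$ twisted by the sign character.

Near a general point of $\Delta$ we may take $n = 2$. The description by chains \eqref{eqn:chain} identifies this bundle with the kernel of $\cE^{*} \boxtimes \cE^{*} \to \Sym^{2}\cE^{*}|_{\Delta}$. Hence its dual, twisted by $\cO(-\Delta)$, consists of the sections of $\cE \boxtimes \cE$ which restrict to symmetric tensors on $\Delta$. In a local frame one sees that this is the subsheaf generated by invariant sections, that is, $\sigma^{*}\cF_{2}$. Finally, $\cO(-\Delta)$ twisted by the sign character descends to $X_{n}$, because the Vandermonde determinant is alternating.
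\end{proof}

\section{Cohomology on the moduli stack}\label{sec:stack}

In this section we compute on the stack of all bundles. No numerical condition is needed here. For the structure sheaf we use matrix divisors, as in \cite{BGL94}.

\begin{lemma}\label{lem:O}
For every line bundle $L'$, we have $R\Gamma(\cM(r, L'), \cO) = \kk$.
\end{lemma}

\begin{proof}
Fix $j \ge 0$. Only finitely many Harder-Narasimhan strata have codimension at most $j+1$. So there is a quasi-compact open $U \subset \cM(r, L')$ whose complement has codimension at least $j+2$. Choose a reduced divisor $B \subset X$ of degree $j+2$. Choose a line bundle $A$ such that $\Ext^{1}(E, A(-B)) = 0$ for all $E \in U$ and $N := r\deg A - \deg L' > 2g-2$.

Let $P \to U$ be the projective bundle of lines in $\Hom(E, A^{\oplus r})$, and let $P^{\circ} \subset P$ be the locus of injective maps. Restriction of maps to $B$ is surjective, and a non-injective map is degenerate at each point of $B$. Thus $P \setminus P^{\circ}$ has codimension at least $j+2$. It follows that $\rH^{j}(\cM(r, L'), \cO) \to \rH^{j}(P^{\circ}, \cO)$ is an isomorphism.

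This map factors through $\rH^{j}(\cQ, \cO)$, where $\cQ$ is the stack of all $E \in \cM(r, L')$ with an injection into $A^{\oplus r}$ up to scalar. The stack $\cQ$ is a $\mu_{r}$-gerbe over the preimage of the projective space $|A^{r} \otimes L'^{-1}|$ under $\Quot_{N}(A^{\oplus r}) \to X_{N}$. The graph of this last morphism is $Z_{N\omega_{1}}$, since both are reduced and have the same points. So the morphism is flat, and its fibers satisfy $R\Gamma(\cO) = \kk$. Therefore $R\Gamma(\cQ, \cO) = \kk$, and the lemma follows.
\end{proof}

Fix $x \in X$ and $0 < i < r$. The stack of inclusions $E' \subset E$ with $Q := E/E' \cong \kk(x)^{i}$ has projections $p$ to $\cM(r, L')$ and $q$ to $\cM(r, L'(-ix))$. Both are Grassmannian bundles. For a $G_{x}$-module $V$, we have
\begin{equation}\label{eqn:Hecke}
	R^{j}q_{*}(p^{*}V_{x} \otimes \det Q) = (\sT_{i}^{j}V)_{x}, \qquad \sT_{i}^{j}V := \rH^{j}(\Gr, V(\Lambda) \otimes \det (\Lambda/O_{x}^{r})).
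\end{equation}
Here $\Gr$ is the Grassmannian of lattices $O_{x}^{r} \subset \Lambda \subset t^{-1}O_{x}^{r}$ with $\dim \Lambda/O_{x}^{r} = i$, and $V(\Lambda)$ is the $G_{x}$-equivariant bundle associated with the frames of $\Lambda$. In particular, $\sT_{i}^{j}V$ is again a $G_{x}$-module.

\begin{lemma}\label{lem:Hecke}
Suppose that all weights of $V$ are $\ge \beta$. Then all weights of $\sT_{i}^{j}V$ are $\ge \beta + \omega_{i}$. The multiplicity of $\beta + \omega_{i}$ in $\sT_{i}^{j}V$ is at most that of $\beta$ in $V$, and it is zero if $j \ge 2$.
\end{lemma}

\begin{proof}
The $T$-fixed points of $\Gr$ correspond to subsets $I \subset \{1, \dots, r\}$ of size $i$. At $I$, the fiber of $V(\Lambda)$ is isomorphic to $V$ as a $T$-module, and $\det(\Lambda/O_{x}^{r})$ has weight $e_{I} := \sum_{a \in I}e_{a}$. The tangent weights are $e_{b} - e_{a}$ with $a \in I$ and $b \notin I$.

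Stratify $\Gr$ by the Schubert cells $C_{I}$ whose tangent weights are those with $b > a$. The normal space $N_{I}$ then has the weights with $b < a$. We call these pairs $(b, a)$ the \emph{inversions} of $I$. The cell $C_{I}$ is a coordinate subspace in the standard chart around $I$. So the local cohomology of our bundle along $C_{I}$ is concentrated in degree $\dim N_{I}$, and has the character of
\[
	V \otimes \kk_{e_{I}} \otimes \det N_{I} \otimes \Sym\, N_{I} \otimes \Sym\, C_{I}^{*}.
\]
The weights of $N_{I}$ and $C_{I}^{*}$ are positive roots. Thus all weights of this module are $\ge \beta + \gamma_{I}$, where
\[
	\gamma_{I} := e_{I} + \sum_{\text{inversions } (b, a)}(e_{b} - e_{a}),
\]
and the multiplicity of $\beta + \gamma_{I}$ is that of $\beta$ in $V$.

Put $I_{0} := \{1, \dots, i\}$ and $m := |I_{0} \setminus I|$. All $m^{2}$ pairs in $(I_{0} \setminus I) \times (I \setminus I_{0})$ are inversions, and $\omega_{i} - e_{I}$ is the sum of $e_{b} - e_{a}$ over $m$ of them. Hence $\gamma_{I} \ge \omega_{i}$. Equality requires that $I$ has exactly $m$ inversions, so $m \le 1$. This leaves only the open cell and the unique cell of codimension one. The spectral sequence of the stratification gives the result.
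\end{proof}

\begin{proposition}\label{prop:stack}
Let $D \in X_{\lambda}$ and $D' \in X_{\mu}$.
\begin{enumerate}
\item If $h(\lambda) \ge h(\mu)$ and $(\lambda, D) \ne (\mu, D')$, then $\rH^{*}(\cM, \sW_{D} \otimes \sW_{D'}^{*}) = 0$.
\item $\dim \rH^{j}(\cM, \End(\sW_{D})) \le \binom{n}{j}$ for all $j$.
\item $\rH^{*}(\cM, V \otimes \cL^{-k}) = 0$ for every local bundle $V$ and every $k > 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{thm:Schubert}, the cohomology of $\sW_{D} \otimes \sW_{D'}^{*}$ is that of $\sW_{D'}^{*} \otimes \bigotimes_{\alpha}\det Q_{\alpha}$ on the stack of chains \eqref{eqn:chain}, where $\sW_{D'}^{*}$ is evaluated on $E_{0}$. We push this bundle forward by forgetting $E_{0}, E_{1}, \dots, E_{n-1}$ in turn. A modification at $x$ does not affect local bundles at other points. So by \eqref{eqn:Hecke} we arrive at a complex on some $\cM(r, L')$ which is an iterated extension of the shifted local bundles
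\[
	\bigotimes_{x}V(x, \mathbf{j})_{x}\,[-j_{1} - \cdots - j_{n}], \qquad \mathbf{j} \in \ZZ_{\ge 0}^{n}.
\]
Here $V(x, \mathbf{j})$ is obtained from $W(D'_{x})^{*}$ by applying, in order, the functors $\sT_{i_{\alpha}}^{j_{\alpha}}$ with $x_{\alpha} = x$. By Lemmas \ref{lem:weights} and \ref{lem:Hecke}, its weights are $\ge D_{x} - D'_{x}$. The weight $D_{x} - D'_{x}$ has multiplicity at most one, and does not occur if one of these $j_{\alpha}$ exceeds one.

In case (1), we claim that $h_{s}(D_{x} - D'_{x}) > 0$ for some $x$ and $s$. Indeed, the sum of all these numbers is $h(\lambda) - h(\mu) \ge 0$, and they all vanish only if $D_{x} = D'_{x}$ for every $x$. On the other hand, a nonzero $G_{x}$-module has a weight $\chi$ with $\chi_{1} \le \cdots \le \chi_{r}$, and such a weight has $h_{s}(\chi) \le 0$. Hence $V(x, \mathbf{j}) = 0$ for this $x$ and all $\mathbf{j}$.

In case (2), the weights of $V(x, \mathbf{j})$ are $\ge 0$ and form an $S_{r}$-invariant set, so they are all zero. Thus $V(x, \mathbf{j})$ is zero or a character of $G_{x}$ which is trivial on $T$, and such a character is trivial. Our complex is therefore an iterated extension of objects $\cO[-j]$, each occurring at most $\binom{n}{j}$ times. We conclude by Lemma \ref{lem:O}.

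For (3), take the Hecke correspondence with $i = 1$ at a point $y$ which is not involved in $V$. Then $p^{*}\cL^{-k} = q^{*}\cL^{-k} \otimes Q^{k}$, and $Q$ restricts to $\cO(-1)$ on the fibers $\PP^{r-1}$ of $q$. So $Rq_{*}Q^{k}$ is a local bundle placed in degree $r-1$. Therefore
\[
	\rH^{j}(\cM(r, L'), V \otimes \cL^{-k}) \cong \rH^{j-r+1}(\cM(r, L'(-y)), V' \otimes \cL^{-k})
\]
for another local bundle $V'$. We iterate until the degree is negative.
\end{proof}

\section{Unstable strata}\label{sec:strata}

We recall the Harder-Narasimhan stratification of $\cM^{\un} := \cM \setminus \cM^{\st}$ (\cite{AB83, Nit11}). Fix ranks $r_{a}$ and degrees $d_{a}$ of the graded pieces, with decreasing slopes. The corresponding stratum $S$ is the stack of filtered bundles with semistable graded pieces of this type. It is smooth, quasi-compact and locally closed. Its normal bundle $\cN$ has fiber $\rH^{1}(\End(E)/\End_{-}(E))$, where $\End_{-}(E)$ consists of the endomorphisms preserving the filtration. Hence
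\[
	\mathrm{codim}\, S = \sum_{a < b}\big(r_{a}r_{b}(g-1) + r_{b}d_{a} - r_{a}d_{b}\big),
\]
and every summand is at least two. We attach to $S$ the numbers
\[
	s := r_{1}, \qquad \delta := rd_{1} - sd, \qquad c(S) := s(r-s)(g-1) + \delta.
\]
Since $\delta > 0$, we have $\delta \ge \delta_{s}$ and $c(S) \ge c_{s}$. The number $c(S)$ is the sum of the terms with $a = 1$ above. Thus
\begin{equation}\label{eqn:codim}
	\begin{cases}
	\mathrm{codim}\, S = c(S) & \text{if there are two graded pieces},\\
	\mathrm{codim}\, S \ge c(S) + 2 & \text{otherwise}.
	\end{cases}
\end{equation}

Enumerate the strata as $S_{1}, S_{2}, \dots$ so that each $U_{m} := \cM^{\st} \cup S_{1} \cup \cdots \cup S_{m}$ is open. For a vector bundle $V$ on $\cM$, put $R\Gamma_{S_{m}}(V) := R\Gamma_{S_{m}}(U_{m}, V)$ and $C_{m} := R\Gamma_{U_{m} \cap \cM^{\un}}(U_{m}, V)$. There are exact triangles
\begin{equation}\label{eqn:triangle}
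	R\Gamma_{S_{m}}(V) \to C_{m} \to C_{m-1}.
\end{equation}
The codimensions tend to infinity, so $\rH^{j}_{\cM^{\un}}(\cM, V) = \rH^{j}(C_{m})$ for fixed $j$ and $m \gg 0$. The only nonzero local cohomology sheaf of $V$ along $S$ lies in degree $\mathrm{codim}\, S$. It has an exhaustive increasing filtration with quotients
\begin{equation}\label{eqn:localcohomology}
	V|_{S} \otimes \det \cN \otimes (\Sym^{j}\cN^{*})^{*}, \qquad j = 0, 1, 2, \dots.
\end{equation}

A \emph{split point} of $S$ is a point $E = F \oplus G$, where $F$ is the first step of the filtration. We let $\GG_{m}$ act on it with weight $r-s$ on $F$ and $-s$ on $G$. The next lemma is the quantization argument of \cite{Tel00, HL15}. We include the proof because we need it in every characteristic.

\begin{lemma}\label{lem:quantization}
If the $\GG_{m}$-weights of $V$ at every split point of $S$ are less than $r\,c(S)$, then $R\Gamma_{S}(V) = 0$.
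\end{lemma}

\begin{proof}
At a split point, $\cN$ has weight $-r$ on the summand $\Ext^{1}(F, G)$, which has dimension $c(S)$, and weight zero on a complement. So each bundle $U$ in \eqref{eqn:localcohomology} has only negative weights at the split points. It suffices to show that $R\Gamma(S, U) = 0$.

Scaling the extension $0 \to F \to E \to G \to 0$ defines a morphism $\rho : [\mathbb{A}^{1}/\GG_{m}] \times S \to S$. It is the identity over $1$, and it sends $(0, E)$ to $F \oplus G$. The coordinate of $\mathbb{A}^{1}$ has weight $-r$, because $\Ext^{1}(G, F)$ has weight $r$. Locally on $S$, the bundle $\rho^{*}U$ is a graded $\cO_{S}[\mathbb{A}^{1}]$-module generated in negative weights. Thus its weight zero part vanishes, and $R\Gamma(\rho^{*}U) = 0$. The identity of $R\Gamma(S, U)$ factors through this complex.
\end{proof}

At a split point, a weight $\chi$ of a local bundle contributes the $\GG_{m}$-weight $r h_{s}(\chi)$. The weight of $\cL$ is $-(r-s)\chi(F) + s\chi(G) = -\delta$.

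\begin{proposition}\label{prop:restriction}
Let $V$ be a local bundle and let $k \ge -r$. Suppose that
\[
	h_{s}(\chi) < s(r-s)(g-1) + \Big(1 + \frac{k}{r}\Big)\delta_{s}
\]
for all weights $\chi$ of $V$ and all $0 < s < r$. Then $\rH^{*}(\cM, V \otimes \cL^{k}) \cong \rH^{*}(\cM^{\st}, V \otimes \cL^{k})$.
\end{proposition}

\begin{proof}
Since $\delta \ge \delta_{s}$ and $r + k \ge 0$, we have $rh_{s}(\chi) - k\delta < r\,c(S)$ for every stratum. Apply Lemma \ref{lem:quantization} and \eqref{eqn:triangle}.
\end{proof}

\section{Vanishing of cohomology and embedding of derived categories}\label{sec:embedding}

In this section we show that \eqref{eqn:main} is sufficient, and we prove Theorem \ref{thm:SOD}.

\subsection{Bondal-Orlov criterion}

In positive characteristic, the criterion of \cite{BO95} needs one more hypothesis. The following form is what Bridgeland's proof gives (\cite[Section 5]{Bri99}).

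\begin{theorem}\label{thm:BO}
Let $Y$ be a smooth connected projective variety of dimension $n$, and let $\cW$ be a vector bundle on $Y \times \rM$. The associated functor $\Phi : \rD^{b}(Y) \to \rD^{b}(\rM)$ is fully faithful if and only if:
\begin{enumerate}
\item $\Hom(\cW_{y}, \cW_{y}) = \kk$ and $\Ext^{j}(\cW_{y}, \cW_{y}) = 0$ for all $y$ and all $j > n$;
\item $\Ext^{*}(\cW_{y}, \cW_{y'}) = 0$ for all $y \ne y'$;
\item the Kodaira-Spencer map $T_{y}Y \to \Ext^{1}(\cW_{y}, \cW_{y})$ is injective for some $y$.
\end{enumerate}
\end{theorem}

\begin{proof}
The Kodaira-Spencer map is the map induced by $\Phi$ on $\Ext^{1}(\cO_{y}, \cO_{y})$, so the conditions are necessary. Conversely, let $\Psi$ be the left adjoint of $\Phi$, and let $\cK$ be the kernel of $\Psi\Phi$. By (1) and (2), the complex $\cK_{y} = \Psi\Phi(\cO_{y})$ is supported at $y$, and its minimal free resolution lies in degrees $[-n, 0]$. By the acyclicity lemma it is a sheaf. Hence $\cK$ is a sheaf, finite and flat over $Y$, and the length of $\cK_{y}$ is constant.

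Let $I$ be the kernel of the counit $\cK_{y} \to \cO_{y}$, which is surjective. By (1) and the long exact sequence, $\Hom(I, \cO_{y})$ is the kernel of the Kodaira-Spencer map. So by (3) the constant length is one. Thus the counit is an isomorphism on the spanning class $\{\cO_{y}\}$, and $\Phi$ is fully faithful.
\end{proof}

For reduced $D$ we have $\sW_{D} = \bigotimes_{\alpha}\wedge^{i_{\alpha}}\sE_{x_{\alpha}}$. Replacing the $\alpha$-th factor by $\wedge^{i_{\alpha}}\sE|_{2x_{\alpha}}$ gives a self-extension of $\sW_{D}$. Let $\kappa_{\alpha} \in \rH^{1}(\cM, \End(\sW_{D}))$ be its class. The restrictions of the $\kappa_{\alpha}$ to $\cM^{\st}$ are the Kodaira-Spencer classes of a basis of $T_{D}X_{\lambda}$.

\begin{lemma}\label{lem:KS}
The restrictions of $\kappa_{1}, \dots, \kappa_{n}$ to $\cM^{\st}$ are linearly independent.
\end{lemma}

\begin{proof}
Restriction is injective on $\rH^{1}$, because $\cM^{\un}$ has codimension at least two. So we may work on $\cM$. Fix $\alpha$. Take a sum of line bundles $E = A_{1} \oplus \cdots \oplus A_{r} \in \cM$ with $\deg A_{1} \gg \deg A_{2}$. Choose $f : A_{2} \to A_{1}$ vanishing to order exactly one at $x_{\alpha}$, and to order at least two at the other points of $D$. The automorphisms $1 + uf$, $u \in \GG_{a}$, define a morphism $B\GG_{a} \to \cM$.

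The group $\GG_{a}$ acts trivially on the fiber of $\sW_{D}$, and on the extensions defining $\kappa_{\alpha'}$ for $\alpha' \ne \alpha$. It acts nontrivially on the extension defining $\kappa_{\alpha}$, since $0 < i_{\alpha} < r$. Thus $\kappa_{\alpha}$ is the only one of these classes with nonzero pull-back to $B\GG_{a}$.
\end{proof}

\subsection{Embedding and semiorthogonality}

\begin{proof}[Proof of Theorem \ref{thm:main}, sufficiency]
Let $D, D' \in X_{\lambda}$. By Lemma \ref{lem:weights} and \eqref{eqn:width}, the weights of $\sW_{D} \otimes \sW_{D'}^{*}$ satisfy $h_{s}(\chi) \le w_{s}(\lambda) < c_{s}$. Proposition \ref{prop:restriction} with $k = 0$ gives
\[
	\Ext^{*}_{\rM}(\cW_{D'}, \cW_{D}) \cong \rH^{*}(\cM, \sW_{D} \otimes \sW_{D'}^{*}).
\]
Conditions (1) and (2) of Theorem \ref{thm:BO} now follow from Proposition \ref{prop:stack}, and (3) is Lemma \ref{lem:KS}.
\end{proof}

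\begin{proof}[Proof of Theorem \ref{thm:SOD}]
Each $\lambda$ in the statement has $w_{s}(\lambda) \le s(r-s)(g-1) < c_{s}$ by \eqref{eqn:width}. So $\Phi_{\lambda}$ is fully faithful, and its image is admissible.

Let $(k, \lambda)$ precede $(k', \mu)$. Skyscraper sheaves form a spanning class, so it suffices to show that
\[
	\rH^{*}(\cM^{\st}, V \otimes \cL^{k-k'}) = 0, \qquad V := \sW_{D} \otimes \sW_{D'}^{*},
\]
for all $D \in X_{\lambda}$ and $D' \in X_{\mu}$. By Lemma \ref{lem:weights}, the weights of $V$ and of $V^{*}$ satisfy $h_{s}(\chi) \le s(r-s)(g-1)$, with strict inequality if $k' \ge r$.

If $0 \le k' - k \le r$, then Proposition \ref{prop:restriction} applies, because $k' - k = r$ forces $k' \ge r$. The vanishing follows from Proposition \ref{prop:stack}(1) if $k = k'$, and from Proposition \ref{prop:stack}(3) otherwise. If $k' - k > r$, Serre duality on $\rM$ replaces our bundle by $V^{*} \otimes \cL^{k'-k-2r}$. The new exponent lies strictly between $-r$ and $0$, so the same argument applies.
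\end{proof}

\section{Non-vanishing of cohomology and optimality}\label{sec:optimality}

We now show that \eqref{eqn:main} is necessary.

\subsection{Generalized theta functions}

In this subsection $\kk = \CC$, and $x_{1}, \dots, x_{n}$ are distinct points. Let $a, b \ge 1$, let $\Lambda$ be a line bundle of degree $e$, and let $0 \le j_{\alpha} \le a$. On $\cM(a, \Lambda)$ consider the local bundle $V := \bigotimes_{\alpha}\wedge^{j_{\alpha}}\sE_{x_{\alpha}}$.

We first reduce to trivial determinant. Choose $0 \le f < a$ with $f \equiv -e \bmod a$, and perform a Hecke modification of colength $a - f$ at a new point $y$. Then $p^{*}\cL = q^{*}\cL \otimes (\det Q)^{-1}$, and the modified bundles have trivial determinant after a twist by a fixed line bundle. The Borel-Weil theorem on the fibers of $q$ gives
\begin{equation}\label{eqn:untwist}
	\rH^{*}(\cM(a, \Lambda), \cL^{b} \otimes V) \cong \rH^{*}(\cM(a, \cO), \cL^{b} \otimes V \otimes (V_{b\omega_{f}})_{y}),
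\end{equation}
where $V_{b\omega_{f}}$ is the irreducible representation of highest weight $b\omega_{f}$.

We use the following facts about the level $b$ fusion ring $R$ of $\mathrm{SL}_{a}$. Its basis of dominant weights of level at most $b$ is identified with the set of non-increasing sequences $\nu : \ZZ \to \ZZ$ satisfying $\nu_{u+a} = \nu_{u} - b$, modulo constant sequences.
\begin{enumerate}
\item For basis elements $\mu_{\alpha}$ placed at distinct points, the space $\rH^{0}(\cM(a, \cO), \cL^{b} \otimes \bigotimes (V_{\mu_{\alpha}})_{x_{\alpha}})$ is the finite dimensional space of conformal blocks (\cite{LS97}). By the factorization rule, its dimension is at least the dimension in genus one, which is the trace of multiplication by $\prod \mu_{\alpha}$ on $R$. The structure constants of $R$ are nonnegative (\cite{Bea96}).
\item The product $\omega_{j} \cdot \nu$ is the sum of the non-increasing sequences obtained from $\nu$ by adding one on $j$ distinct residue classes modulo $a$. The product of $\nu$ with the basis element $b\omega_{f}$ is the shifted sequence $u \mapsto \nu_{u-f}$ (\cite{GW90, KS10}).
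\end{enumerate}

\begin{lemma}\label{lem:blocks}
If $N := \sum j_{\alpha} \equiv be \bmod a$, then $\rH^{0}(\cM(a, \Lambda), \cL^{b} \otimes V)$ is finite dimensional and nonzero.
\end{lemma}

\begin{proof}
For $a = 1$ the stack is a point. Let $a \ge 2$. By \eqref{eqn:untwist} and (1), it suffices to find a basis element $\nu$ which occurs in $(b\omega_{f}) \cdot \prod \omega_{j_{\alpha}} \cdot \nu$. For $\theta \in \ZZ$, define a basis element by
\[
	\nu^{\theta}_{u} := \left\lfloor \frac{\theta - ub}{a}\right\rfloor.
\]
One passes from $\nu^{\theta-1}$ to $\nu^{\theta}$ by adding one on the residue classes $u$ with $ub \equiv \theta \bmod a$. We do this one class at a time, following a fixed ordering of $\ZZ/a$. All intermediate sequences are non-increasing, because $\nu^{\theta-1}_{u-1} \ge \nu^{\theta}_{u}$.

As $\theta$ increases, we obtain a sequence of elementary steps of period $a$, in which every class is used once per period. So any $a$ consecutive steps involve distinct classes. Since $\gcd(a, b)$ divides $N$, there are exactly $N$ steps from $\nu^{0}$ to $\nu^{N}$. Cut them into consecutive groups of sizes $j_{1}, \dots, j_{n}$. By (2), $\nu^{N}$ occurs in $\prod \omega_{j_{\alpha}} \cdot \nu^{0}$. Finally, $(b\omega_{f}) \cdot \nu^{N} = \nu^{N + bf}$. This differs from $\nu^{0}$ by a constant, because $a$ divides $N + bf$.
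\end{proof}

Now let $a + b = r$. Let $\cZ$ be the stack of pairs $(F, G)$ of bundles of ranks $a, b$ and degrees $e, d-e$, with an isomorphism $\det F \otimes \det G \cong L$. It is smooth and irreducible.

\begin{proposition}\label{prop:section}
Suppose that $0 \le j_{\alpha} \le \min\{a, b\}$ and $\sum j_{\alpha} = -\chi(F, G)$. Then the vector bundle
\[
	\cU := \det R\Hom(F, G)^{-1} \otimes \bigotimes_{\alpha}\big(\wedge^{j_{\alpha}}F_{x_{\alpha}} \otimes \wedge^{j_{\alpha}}G_{x_{\alpha}}^{*}\big)
\]
on $\cZ$ has a nonzero section.
\end{proposition}

\begin{proof}
Put $N := \sum j_{\alpha} = ab(g-1) + be - a(d-e)$. Let $J$ be the Jacobian of $X$. Fix Poincar\'e line bundles for $J$ and $\Pic^{e}(X)$, normalized at the same point of $X$. Let $\cZ' \to \cZ$ be the $\GG_{m}$-torsor of isomorphisms between $\det F$ and the pull-back of the Poincar\'e line bundle. The automorphisms $(z^{b}, z^{-a})$ of $(F, G)$ act on this torsor with nonzero weight, and on $\cU$ with weight $-rN + rN = 0$. Hence $\rH^{0}(\cZ, \cU) = \rH^{0}(\cZ', \cU) = \rH^{0}(\Pic^{e}(X), \cV)$, where $\cV$ is the direct image of $\cU$ from $\cZ'$.

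Fix $\Lambda \in \Pic^{e}(X)$, and consider the finite \'etale map $\varphi : J \to \Pic^{e}(X)$, $A \mapsto \Lambda \otimes A^{ab}$. The assignment $(A, F, G) \mapsto (F \otimes A^{b}, G \otimes A^{-a})$ gives
\[
	J \times \cM(a, \Lambda) \times \cM(b, L \otimes \Lambda^{-1}) \cong J \times_{\Pic^{e}(X)} \cZ'.
\]
By Lemma \ref{lem:O} and the see-saw principle, the line bundle $\det R\Gamma(F^{*} \otimes G \otimes A^{-r})^{-1}$ is an exterior product of line bundles on the three factors. Grothendieck-Riemann-Roch determines them. The pull-back of $\cU$ is therefore
\[
	H \boxtimes \Big(\cL^{b} \otimes \bigotimes_{\alpha}\wedge^{j_{\alpha}}\sE_{x_{\alpha}}\Big) \boxtimes \Big(\cL^{a} \otimes \bigotimes_{\alpha}\wedge^{b-j_{\alpha}}\sE_{x_{\alpha}}\Big),
\]
where $H$ is numerically $abr^{2}$ times the theta divisor. In particular, $H$ is ample.

We have $N \equiv be \bmod a$ and $\sum (b - j_{\alpha}) \equiv a(d-e) \bmod b$. So Lemma \ref{lem:blocks} applies to the last two factors, and $\varphi^{*}\cV \cong H^{\oplus m}$ with $m > 0$. The vector bundle $\cV$ is a direct summand of $\varphi_{*}\varphi^{*}\cV$, so it has no higher cohomology. Thus $h^{0}(\cV) = \chi(\cV) = m\chi(H)/\deg \varphi > 0$.
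\end{proof}

\subsection{Local cohomology along the unstable locus}

\begin{proposition}\label{prop:nonvanishing}
Let $\kk = \CC$ and suppose that \eqref{eqn:main} fails. Then $\rH^{*}_{\cM^{\un}}(\cM, \End(\sW_{D})) \ne 0$ for every reduced $D \in X_{\lambda}$.
\end{proposition}

\begin{proof}
We divide the proof into three steps.

\textsf{Step 1.} Choice of a direct summand.

Consider the tuples $\mathbf{j} = (j_{\alpha})$ with $0 \le j_{\alpha} \le \min\{i_{\alpha}, r - i_{\alpha}\}$, and put $w_{s}(\mathbf{j}) := \sum_{\alpha}\min\{j_{\alpha}, s, r-s\}$. By assumption, the largest tuple satisfies $w_{s}(\mathbf{j}) \ge c_{s}$ for some $s$. Among all tuples with this property, choose one for which $N := \sum j_{\alpha}$ is minimal. Then for every $s$,
\begin{equation}\label{eqn:minimal}
	w_{s}(\mathbf{j}) \ge c_{s} \;\Longrightarrow\; \max_{\alpha} j_{\alpha} \le \min\{s, r-s\} \text{ and } w_{s}(\mathbf{j}) = c_{s} = N.
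\end{equation}
Indeed, an entry $j_{\alpha} > \min\{s, r-s\}$ could be lowered without changing $w_{s}(\mathbf{j})$. So $w_{s}(\mathbf{j}) = N$. If $N > c_{s}$, any positive entry could be lowered.

Set $V := \bigotimes_{\alpha}\End(\wedge^{j_{\alpha}}\sE_{x_{\alpha}})$. By the Pieri rule, $\mathrm{End}(\wedge^{j}\CC^{r})$ is a direct summand of $\mathrm{End}(\wedge^{i}\CC^{r})$ whenever $j \le \min\{i, r-i\}$. Thus $V$ is a direct summand of $\End(\sW_{D})$, and it suffices to show that $\rH^{N}_{\cM^{\un}}(\cM, V) \ne 0$.

\textsf{Step 2.} There is no cancellation in degree $N$.

The weights of $V$ satisfy $h_{s}(\chi) \le w_{s}(\mathbf{j})$. Call a stratum $S$, with first rank $s$, \emph{critical} if $w_{s}(\mathbf{j}) \ge c(S)$. By Lemma \ref{lem:quantization}, $R\Gamma_{S}(V) = 0$ for all other strata. A critical stratum has $c(S) = N$ by \eqref{eqn:minimal}. So by \eqref{eqn:codim}, it either has two graded pieces and codimension $N$, or it has codimension at least $N+2$.

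A critical stratum of codimension $N$ exists. Take $s$ with $w_{s}(\mathbf{j}) = c_{s}$, and the stratum with two graded pieces, $r_{1} = s$ and $d_{1} = (sd + \delta_{s})/r$. It is nonempty, because semistable bundles of every rank and determinant exist on $X$.

Let $S = S_{m_{0}}$ be the last critical stratum of codimension $N$ in our enumeration. All $C_{m}$ lie in degrees $\ge N$. Hence \eqref{eqn:triangle} shows that $\rH^{N}_{S}(V) \to \rH^{N}(C_{m_{0}})$ is injective. For $m > m_{0}$, the complex $R\Gamma_{S_{m}}(V)$ lies in degrees $\ge N+2$, so $\rH^{N}(C_{m}) \cong \rH^{N}(C_{m-1})$. Therefore $\rH^{N}_{S}(V)$ is a subspace of $\rH^{N}_{\cM^{\un}}(\cM, V)$.

\textsf{Step 3.} $\rH^{N}_{S}(V) \ne 0$.

By \eqref{eqn:localcohomology}, this group contains $\rH^{0}(S, V|_{S} \otimes \det \cN)$. Let $0 \to F \to E \to G \to 0$ be the Harder-Narasimhan filtration on $S$. The maps $\wedge^{j}E \to \wedge^{j}G$ and $\wedge^{j}F \to \wedge^{j}E$ make $\wedge^{j}F \otimes \wedge^{j}G^{*}$ a subbundle of $\End(\wedge^{j}E)$. Also $\Hom(F, G) = 0$, so $\det \cN = \det R\Hom(F, G)^{-1}$ and $-\chi(F, G) = N$.

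Thus $V|_{S} \otimes \det \cN$ contains the pull-back of $\cU$ under $S \to \cZ$, $E \mapsto (F, G)$. The image of this map is the dense open substack where $F$ and $G$ are semistable. By \eqref{eqn:minimal}, Proposition \ref{prop:section} applies, and it provides a nonzero section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, necessity]
Suppose that $\Phi_{\lambda}$ is fully faithful, and let $D$ be reduced. Then the algebra $\Ext^{*}(\cW_{D}, \cW_{D})$ is $\Ext^{*}(\cO_{D}, \cO_{D}) = \wedge^{*}T_{D}X_{\lambda}$. In other words:
\begin{itemize}
\item[($*$)] The products $\kappa_{I} := \prod_{\alpha \in I}\kappa_{\alpha}$, for $I \subset \{1, \dots, n\}$, form a basis of $\rH^{*}(\rM, \End(\cW_{D}))$.
\end{itemize}
We show that ($*$) implies \eqref{eqn:main}.

First let $\kk = \CC$. The classes $\kappa_{\alpha}$ are defined on $\cM$, so by ($*$) the restriction map
\[
	\rH^{j}(\cM, \End(\sW_{D})) \to \rH^{j}(\cM^{\st}, \End(\sW_{D}))
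\]
is surjective, with target of dimension $\binom{n}{j}$. By Proposition \ref{prop:stack}(2), it is bijective for all $j$. Hence the local cohomology along $\cM^{\un}$ vanishes, and Proposition \ref{prop:nonvanishing} gives \eqref{eqn:main}. Since ($*$) is insensitive to field extension, this settles every field of characteristic zero.

In positive characteristic, lift $X$, $L$ and the points $x_{\alpha}$ to the ring $O$ of Witt vectors of $\kk$. The relative moduli space $\rM_{O}$ is smooth and projective over $O$ (\cite{Lan04}), and it has a Poincar\'e bundle because $(r, d) = 1$. The bundle $\cW_{D} = \bigotimes \wedge^{i_{\alpha}}\cE_{x_{\alpha}}$ and the classes $\kappa_{I}$ extend over $O$. They define a morphism of perfect complexes
\[
	\bigoplus_{I}O[-|I|] \to R\Gamma(\rM_{O}, \End(\cW_{D})).
\]
By ($*$) it is a quasi-isomorphism modulo $p$, hence a quasi-isomorphism. So ($*$) holds on the geometric generic fiber, and we are reduced to characteristic zero.
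\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:intro}]
For $\lambda = n\omega_{1}$, condition \eqref{eqn:main} says that $n < \min_{s} c_{s}$. We have $\delta_{1} = r-d$ and $\delta_{r-1} = d$. For $2 \le s \le r-2$,
\[
	c_{s} \ge 2(r-2)(g-1) + 1 \ge (r-1)(g-1) + r - 2 \ge (r-1)(g-1) + r/2.
\]
Hence $\min_{s} c_{s} = (r-1)(g-1) + \min\{d, r-d\}$. This number is unchanged when $\cE$ is replaced by $\cE^{*}$, which exchanges $d$ and $r-d$. The conditions of Theorem \ref{thm:BO} are unchanged when the kernel is dualized or twisted by a line bundle from either factor. So (1) follows from Theorem \ref{thm:main} and Lemma \ref{lem:tensor}.

If all $n_{i} \le g-1$, then $w_{s}(\lambda) \le s(r-s)(g-1)$ by \eqref{eqn:width}. Taking $n_{i} = 0$ for $i > m$ gives the first half of (2).

For the second half, the Hodge group of $H := \rH^{1}(X, \QQ)$ is $\mathrm{Sp}(H)$ when $X$ is very general. An embedding is a Fourier-Mukai functor (\cite{Orl97}). So it induces an injection $\rH^{*}(\prod X_{n_{i}}, \QQ) \to \rH^{*}(\rM, \QQ)$, which is given by an algebraic class and is therefore $\mathrm{Sp}(H)$-equivariant. The target is generated by the K\"unneth components of the Chern classes of $\cE$ (\cite{AB83}), and only $c_{2}(\cE), \dots, c_{r}(\cE)$ have odd components. Thus it is a quotient of a sum of copies of $(\wedge^{*}H)^{\otimes (r-1)}$, and the coordinates of its weights are at most $r-1$. The source contains $H^{\otimes m}$, which has the weight $(m, 0, \dots, 0)$. Hence $m \le r-1$.
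\end{proof}

\section{ACM bundles on $\rM(r, L)$}\label{sec:ACM}

In this section $\kk = \CC$. We use Teleman's vanishing theorem (\cite{Tel98}): for $k \ge 1$, and dominant weights $\mu_{\alpha}$ of level at most $k$ placed at distinct points, the bundle $\cL^{k} \otimes \bigotimes (V_{\mu_{\alpha}})_{x_{\alpha}}$ on $\cM(r, \cO)$ has no higher cohomology.

\begin{proof}[Proof of Theorem \ref{thm:ACM}]
Let $D$ be reduced. We claim that $\rH^{j}(\cM, \sW_{D} \otimes \cL^{k}) = 0$ for all $j > 0$ and all $k \in \ZZ$. For $k > 0$, this follows from \eqref{eqn:untwist} and Teleman's theorem. For $k = 0$, it is Lemma \ref{lem:O} if $\lambda = 0$, and Proposition \ref{prop:stack}(1) with $\mu = 0$ otherwise. For $k < 0$, it is Proposition \ref{prop:stack}(3). By the hypothesis on $\lambda$ and Proposition \ref{prop:restriction},
\[
	\rH^{j}(\cM^{\st}, \sW_{D} \otimes \cL^{k}) = 0 \quad \text{for } j > 0 \text{ and } k \ge -r.
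\]
The dual $\sW_{D}^{*} \cong \bigotimes \wedge^{r-i_{\alpha}}\sE_{x_{\alpha}}$ satisfies the same hypothesis, with $s$ and $r-s$ exchanged. So Serre duality gives the vanishing for $j < \dim \rM$ and $k \le -r$, whenever $\sW_{D} \otimes \cL^{k}$ descends to $\rM$. Therefore $\cW_{D}$ is ACM.

Suppose that $(r, g) \ne (2, 2)$, so that $s(r-s)(g-1) \ge 2$ for all $s$. Take $\lambda = \omega_{1} + \omega_{r-1}$. Then $X_{\lambda}$ is a surface, $h_{s}(\lambda) = 1$, and $w_{s}(\lambda) = 2 < c_{s}$. So $\Phi_{\lambda}$ is fully faithful by Theorem \ref{thm:main}. It sends a finite length sheaf supported at a reduced point $D$ to an iterated extension of copies of $\cW_{D}$, which is an ACM bundle. This is the required functor.
\end{proof}

\end{document}
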